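\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gl}{\operatorname{gldim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Klapproth's theorems on idempotent subrings]{A short proof of Klapproth's theorems on idempotent subrings}
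\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be an idempotent of a ring $R$ such that $R/\langle 1-e\rangle$ is non-zero and right artinian, and let $S_e$ be the top of this quotient. Under a Tor-vanishing assumption over $\Gamma_e:=(1-e)R(1-e)$, we prove an inequality for the degrees in which one simple summand of $S_e$ has extensions. The proof uses a free resolution and dimension shifting, and $R$ need not be noetherian or semiperfect. The inequality gives short proofs of Klapproth's theorems, including the conjecture of Ingalls and Paquette on self-orthogonal simple modules and the criterion for all idempotent subrings sandwiched between $\Gamma_e$ and $R$ to have finite global dimension.
\end{abstract}

\maketitle

\section*{Introduction}

This note simplifies the proofs of \cite{Kla}, using ideas from that paper and from \cite{BP} and \cite{IP1}.

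Let $e$ be an idempotent of a semiperfect noetherian basic ring $R$. Passing from $R$ to $\Gamma_e:=(1-e)R(1-e)$ discards the simple summands of $S_e:=eR/\rad eR$, whose extensions are recorded in the Yoneda ring $Y_e:=\Ext^*_R(S_e,S_e)$. When $\gl R$ is finite, one would like to know:
\begin{enumerate}
\item Which properties of $Y_e$ make $\gl\Gamma_e$ finite?
\item What does finiteness of $\gl\Gamma_e$ force on $Y_e$?
\end{enumerate}

Ingalls and Paquette showed in \cite[Proposition 4.1]{IP2} that $\gl Y_e<\infty$ is sufficient in (1). It is not necessary, as one sees by taking $e=1$. Klapproth obtained an equivalence by considering all intermediate idempotent subrings at once \cite[Theorem 3.9 and Corollary 3.11]{Kla}:

\begin{introtheorem}[Cf.\ Theorem \ref{thm:sandwich}]\label{intro:A}
Suppose that $R$ is semiperfect, noetherian and basic, that $\gl R<\infty$, and that $R/\langle 1-e\rangle$ is right artinian. The left artinian ring $Y_e$ is directed precisely when every idempotent subring sandwiched between $\Gamma_e$ and $R$ has finite global dimension.
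\end{introtheorem}

For primitive $e$, the expected answer to (2) was that $S_e$ is \emph{self-orthogonal}, meaning $\Ext^k_R(S_e,S_e)=0$ for all $k\geq1$:

\begin{conjecture*}[{\cite[Conjecture 4.13]{IP1}}]
Let $R$ be a basic noetherian algebra over an algebraically closed field, semiperfect or positively graded, and let $e$ be a primitive idempotent, of degree zero in the graded case. The conditions $\Ext^1_R(S_e,S_e)=0$, $\pdim_RS_e<\infty$ and $\pdim_{\Gamma_e}eR(1-e)<\infty$ together imply that $S_e$ is self-orthogonal.
\end{conjecture*}

Ingalls and Paquette proved this when $R/\rad R$ is finite dimensional, and also in the graded case. Klapproth settled the semiperfect case through the following result \cite[Corollary 3.6]{Kla}. It is stated here for an arbitrary ring, with $S_e$ defined as the top of $R/\langle1-e\rangle$.

\begin{introtheorem}[Cf.\ Corollary \ref{cor:primitive}]\label{intro:B}
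Suppose that $R/\langle1-e\rangle$ is right artinian and $S_e$ is simple. If $\Tor_k^{\Gamma_e}(eR(1-e),(1-e)Re)$ and $\Ext^k_R(S_e,S_e)$ are zero for $k\gg0$, then $S_e$ is self-orthogonal.
\end{introtheorem}

In \cite{Kla}, both theorems come from \cite[Theorem 3.5]{Kla}. Its proof builds minimal resolutions over $\Gamma_e$ from envelopes and projective covers, extends a condition called the $m$-property from $S_e$ to all finitely generated $R/\langle1-e\rangle$-modules, and composes three families of isomorphisms between Ext-groups. We replace these steps by one inequality, in which $m(M,N)$ is the supremum of the degrees $k$ with $\Ext^k_R(M,N)\neq0$.

\begin{introtheorem}[Cf.\ Theorem \ref{thm:main}]\label{intro:C}
Let $R$ be any ring such that $R/\langle1-e\rangle$ is non-zero and right artinian, and suppose $\Tor_k^{\Gamma_e}(eR(1-e),(1-e)Re)=0$ for $k\gg0$. Then $S_e$ has a simple summand $T$ such that $m(T,S)<m(S_e,S)$ for every $R/\langle1-e\rangle$-module $S$ with $0<m(S_e,S)<\infty$.
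\end{introtheorem}

The simplification comes from choosing $T$ first, independently of $S$, and asking only for an upper bound. No non-zero extension then has to be produced or transported along a resolution. Any free resolution will do, and the $m$-property plays no part in the argument. Theorem \ref{intro:B} is the case $T=S=S_e$, and \cite[Theorem 3.5]{Kla} follows in three lines (Corollary \ref{cor:m}).

Several ingredients are borrowed. Looking at the last non-zero homology of a complex induced from $\Gamma_e$ is the idea of Bravo and Paquette \cite[Lemma 2.3]{BP}, and it also drives Klapproth's proof. Our complex is the familiar one underlying the derived quotient of $R$ by $1-e$, see \cite{KY}. Testing such homology on a simple submodule goes back to the Auslander--Buchsbaum formula, and J\o rgensen's amplitude inequality \cite[Theorem A]{Jor} is a relative of Theorem \ref{intro:B} for dg algebras. The use of a shortest cycle for Theorem \ref{intro:A} is Klapproth's. No result of these papers is assumed below.

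\section{Preliminaries and notations}

Modules are right modules and need not be finitely generated. Noetherian means noetherian on both sides. Unless stated otherwise, $R$ is an arbitrary ring and $e\in R$ is an idempotent. We put
\[
f:=1-e,\qquad \Gamma_e:=fRf,\qquad A_e:=R/RfR,\qquad S_e:=A_e/\rad A_e .
\]
The $A_e$-modules are the $R$-modules $X$ with $Xf=0$. The functor $X\mapsto Xf\cong\Hom_R(fR,X)$ is exact. For $R$-modules $M$ and $N$ we write, as in \cite{Kla},
\[
m(M,N):=\sup\{k\geq0\mid\Ext^k_R(M,N)\neq0\},
\]
with $\sup\emptyset=-\infty$. All Ext-groups are taken over $R$.

If $R$ is semiperfect and basic, then $R/\rad R$ is a product of skew fields, so $S_e\cong eR/\rad eR$ as in the introduction. A decomposition $e=e_1+\dots+e_n$ into primitive orthogonal idempotents then splits $S_e$ into the pairwise non-isomorphic simple modules $S_i:=e_iR/\rad e_iR$. If $R$ is also noetherian, each finitely generated module $M$ has a minimal projective resolution $P_\ast$ with finitely generated terms, and $\Ext^k_R(M,S)\cong\Hom_R(P_k,S)$ for semisimple $S$. For background on semiperfect rings see \cite[\S27]{AF}.

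\begin{lemma}\label{lem:layers}
Let $A_e$ be right artinian and $X$ be an $A_e$-module. Then $m(X,N)\leq m(S_e,N)$ for every $R$-module $N$. If $X\neq0$, then $X$ has a simple submodule.
\end{lemma}

\begin{proof}
The radical filtration of $X$ is finite, and its layers are direct sums of simple summands of $S_e$. The inequality follows from the long exact sequence, as $\Ext^k_R(-,N)$ turns sums into products. The last non-zero term of the filtration is a semisimple submodule of $X$.
\end{proof}

\section{The Complex}

\begin{construction}\label{cons}
Choose a free resolution $F_\ast\to Rf$ of the $\Gamma_e$-module $Rf$. Let $(C_\ast,\partial)$ be the complex of $R$-modules
\[
\cdots\longrightarrow F_1\otimes_{\Gamma_e}fR\longrightarrow F_0\otimes_{\Gamma_e}fR\longrightarrow R\longrightarrow0
\]
with $C_0=R$. The map $C_1\to C_0$ is the augmentation followed by the multiplication $Rf\otimes_{\Gamma_e}fR\to R$. Put $W_i:=C_i/\partial C_{i+1}$, and let $H_i\subseteq W_i$ be the homology in degree $i$.
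\end{construction}

\begin{lemma}\label{lem:complex}
The complex $C_\ast$ has the following properties.
\begin{enumerate}
\item Each $C_i$ is projective, and $\Hom_R(C_i,S)=0$ for $i\geq1$ and every $A_e$-module $S$.
\item Each $H_i$ is an $A_e$-module.
\item $H_0=A_e$, and $H_{k+1}\cong\Tor_k^{\Gamma_e}(eRf,fRe)$ as groups for $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geq1$ the module $C_i$ is a direct sum of copies of $fR$, which gives (1). The complex $C_\ast f$ is the augmented resolution $F_\ast\to Rf$, which is exact. So $H_if=0$, proving (2). Finally, $\partial C_1=RfR$, and $H_{k+1}=\Tor_k^{\Gamma_e}(Rf,fR)$ for $k\geq1$. Since $Rf=\Gamma_e\oplus eRf$ and $fR=\Gamma_e\oplus fRe$, we get (3).
\end{proof}

\begin{theorem}\label{thm:main}
Let $A_e$ be non-zero and right artinian, and suppose that $\Tor_k^{\Gamma_e}(eRf,fRe)=0$ for $k\gg0$. Then there is a simple $A_e$-module $T$ such that
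\[
m(T,S)<m(S_e,S)
\]
for every $A_e$-module $S$ with $0<m(S_e,S)<\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:complex}(3) there is a largest $n\geq0$ with $H_n\neq0$. Let $T$ be a simple submodule of the $A_e$-module $H_n$. Take $S$ as in the statement and put $d:=m(S_e,S)$.

We claim that $m(W_i/U,S)\leq d$ for every $i$ and every submodule $U\subseteq H_i$. This is trivial for $i<0$. For the induction step, use the exact sequences
\[
0\to H_i/U\to W_i/U\to\partial C_i\to0,\qquad 0\to\partial C_i\to C_{i-1}\to W_{i-1}\to0 .
\]
For $k>d$ we have $\Ext^k_R(H_i/U,S)=0$ by Lemma \ref{lem:layers}, and $\Ext^k_R(\partial C_i,S)\cong\Ext_R^{k+1}(W_{i-1},S)=0$ by induction. Hence $\Ext^k_R(W_i/U,S)=0$, as claimed.

By the choice of $n$, the complex $\cdots\to C_{n+1}\to C_n$ is a projective resolution of $W_n$. So Lemma \ref{lem:complex}(1) gives $\Ext^k_R(W_n,S)=0$ for $k\geq1$. For $k\geq d$, both outer terms of the exact sequence
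\[
\Ext^k_R(W_n,S)\longrightarrow\Ext^k_R(T,S)\longrightarrow\Ext^{k+1}_R(W_n/T,S)
\]
are therefore zero. Thus $m(T,S)<d$.
\end{proof}

The applications need nothing further. For completeness, we also verify directly the resolutions of \cite[Theorem 2.3 and Proposition 2.4]{Kla}. The envelope of a module $\Omega$ used there is the quotient map $\Omega\to\Omega/\Omega fR$.

\begin{proposition}
Let $R$ be semiperfect and noetherian, and let $\Omega_0$ be a finitely generated $R$-module. Recursively, put $K_i:=\Omega_ifR$ and let $P_i\to K_i$ be a projective cover with kernel $\Omega_{i+1}$. The composites $P_{i+1}\to K_{i+1}\subseteq P_i$ make $P_\ast f$ a minimal projective resolution of $\Omega_0f$, and $\Tor_i^{\Gamma_e}(\Omega_0f,fR)\cong\Omega_{i+1}/K_{i+1}$ for $i\geq1$.
\end{proposition}

\begin{proof}
The module $K_i$ is a quotient of a finite sum of copies of $fR$, so $P_i\in\add fR$ and $P_if$ is projective over $\Gamma_e$. As $K_if=\Omega_if$, the sequences $0\to\Omega_{i+1}f\to P_if\to\Omega_if\to0$ are exact. Minimality follows from
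\[
\Omega_{i+1}f\subseteq P_i(\rad R)f=P_if(\rad R)f=P_if\rad\Gamma_e .
\]
Finally, $P_\ast f\otimes_{\Gamma_e}fR\cong P_\ast$, and in degree $i\geq1$ this complex has cycles $\Omega_{i+1}$ and boundaries $K_{i+1}$.
\end{proof}

\section{Applications}

\begin{corollary}\label{cor:primitive}
Let $A_e$ be right artinian and $S_e$ be simple. If $\Tor_k^{\Gamma_e}(eRf,fRe)$ and $\Ext^k_R(S_e,S_e)$ are zero for $k\gg0$, then $S_e$ is self-orthogonal.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:main} we must have $T\cong S_e$. If the finite number $m(S_e,S_e)$ were positive, it would be smaller than itself.
\end{proof}

\begin{proof}[Proof of the conjecture]
Let $J$ be the radical of $A_e$, or its graded radical in the graded case. Then $A_e/J$ is the simple module in the conjecture, and it is the only simple (graded) $A_e$-module up to isomorphism and shift. If $J\neq0$, then the finitely generated module $J$ has a maximal (graded) submodule $N$. The module $A_e/N$ is a self-extension of $A_e/J$, and it does not split because $J$ does not annihilate it. This contradicts the assumption on $\Ext^1$. So $J=0$ and $A_e$ is a skew field. The two finite projective dimensions supply the remaining hypotheses of Corollary \ref{cor:primitive}.
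\end{proof}

Next we recover \cite[Theorem 3.5]{Kla}. The module $S_e$ has the \emph{$m$-property} if $m(S_e,S_e)<\infty$ and for each non-zero $X\in\add S_e$ there is a non-zero $S\in\add S_e$ with $m(X,S)=m(S_e,S)$. We multiply in $Y_e$ by composition. The ring $Y_e$ has \emph{uniformly graded Loewy length} if its projective left modules $\Ext^*_R(T,S_e)$, for $T$ a simple summand of $S_e$, all end in the same degree. This means $m(T,S_e)=m(S_e,S_e)$ for all such $T$.

\begin{corollary}\label{cor:m}
Under the assumptions of Theorem \ref{thm:main}, let $S_e$ have the $m$-property. Then some non-zero $S\in\add S_e$ satisfies $\Ext^k_R(S_e,S)=0$ for all $k>0$. If $Y_e$ has uniformly graded Loewy length, one can take $S=S_e$.
\end{corollary}

\begin{proof}
Take $T$ from Theorem \ref{thm:main} and a non-zero $S\in\add S_e$ with $m(T,S)=m(S_e,S)$. In the uniform case $S=S_e$ qualifies. The number $m(S_e,S)$ is finite, so by the theorem it cannot be positive.
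\end{proof}

The idempotent subrings \emph{sandwiched} between $\Gamma_e$ and $R$ are the rings $\Gamma_{e'}$ for idempotents $e'$ with $ee'=e'e=e'$. A ring $Y$ is \emph{directed} if $1$ is a sum of orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_r$ such that each $\varepsilon_iY\varepsilon_i$ is a skew field and $\varepsilon_iY\varepsilon_j=0$ for $i<j$.

\begin{theorem}\label{thm:sandwich}
Suppose that $R$ is semiperfect, noetherian and basic, that $\gl R<\infty$, and that $A_e$ is right artinian. Then $Y_e$ is left artinian, and the following are equivalent.
\begin{enumerate}
\item Every idempotent subring sandwiched between $\Gamma_e$ and $R$ has finite global dimension.
\item For some numbering $S_1,\dots,S_n$ of the simple summands of $S_e$, we have $\Ext^k_R(S_i,S_j)=0$ whenever $j\leq i$ and $k>0$.
\item The ring $Y_e$ is directed.
\end{enumerate}
\end{theorem}

\begin{proof}
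Write $e=e_1+\dots+e_n$ and $S_i=e_iR/\rad e_iR$ as in Section 1, and put $g:=\gl R$.

$(1)\Rightarrow(2)$. Draw one arrow $S_i\to S_j$ whenever $m(S_i,S_j)>0$. We have to show that this quiver has no oriented cycle, loops included. Otherwise take a shortest cycle, and let $e'$ be the sum of the $e_i$ belonging to its vertices. The only arrows between these vertices are those of the cycle, since any other would give a shorter cycle.

The ring $A_{e'}$ is a non-zero quotient of $A_e$, and $\gl\Gamma_{e'}<\infty$. So Theorem \ref{thm:main} applies to $e'$ and gives a vertex $T$ of the cycle. Let $S$ be its successor. No other vertex of the cycle has an arrow to $S$, so $0<m(T,S)=m(S_{e'},S)\leq g$. This contradicts the choice of $T$.

$(2)\Rightarrow(1)$. If $\Gamma_{e'}$ is sandwiched, then $S_{e'}$ is a summand of $S_e$ and inherits (2). It is therefore enough to show $\gl\Gamma_e<\infty$. Let $P_\ast$ be the minimal projective resolution of $S_i$. By (2), the terms $P_k$ with $k\geq1$ lie in $\add(fR\oplus\bigoplus_{j>i}e_jR)$. Since $S_if=0$, the sequence
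\[
0\to P_gf\to\cdots\to P_1f\to e_iRf\to0
\]
is exact. Descending induction on $i$ shows that each $e_iRf$ has finite projective dimension over $\Gamma_e$. Hence $p:=\pdim_{\Gamma_e}Rf$ is finite.

Every $\Gamma_e$-module $N$ has the form $Mf$, with $M=N\otimes_{\Gamma_e}fR$. Multiplying a projective resolution of $M$ of length at most $g$ by $f$, we resolve $N$ by modules of projective dimension at most $p$. Thus $\gl\Gamma_e\leq g+p$.

$(2)\Leftrightarrow(3)$. Let $\pi_i\in\End_R(S_e)$ be the projection onto $S_i$, so that $\pi_iY_e\pi_j=\Ext^*_R(S_j,S_i)$. If (2) holds, the $\pi_i$ show that $Y_e$ is directed.

Conversely, let $\varepsilon_1,\dots,\varepsilon_r$ show that $Y_e$ is directed. The ring $\pi_iY_e\pi_i$ is local, because its part of degree zero is a skew field and its part of positive degree is nilpotent. By the Krull--Schmidt--Azumaya theorem \cite[Theorem 12.6]{AF}, we have $r=n$ and, after renumbering, $Y_e\pi_i\cong Y_e\varepsilon_i$ for all $i$. So $\Ext^*_R(S_j,S_i)=0$ for $i<j$. Moreover, $\Ext^*_R(S_i,S_i)$ is a skew field, so its nilpotent ideal $\Ext^{>0}_R(S_i,S_i)$ is zero. This is (2).

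Finally, if $Q_\ast$ is the minimal projective resolution of $S_e$, then $Y_e\cong\bigoplus_{k\leq g}\Hom_R(Q_k,S_e)$ has finite length as a left module over the semisimple ring $\End_R(S_e)$. Hence $Y_e$ is left artinian.
\end{proof}

In \cite[Corollary 3.11]{Kla} the ring $Y_e$ is called artinian with no side specified. For finite dimensional algebras the side is irrelevant. In general only one side can be asserted, as the last example shows.

\begin{example}
There is a skew field $D$ with a skew subfield $E$ such that $D$ has finite dimension as a left $E$-space and infinite dimension as a right $E$-space \cite[Section 5.9]{Coh}. The ring
\[
R=\begin{pmatrix}E&D\\0&D\end{pmatrix}
\]
is basic, hereditary and artinian on both sides. Take $e=1$ and let $e_1,e_2$ be the diagonal matrix units. The resolution $0\to e_2R\to e_1R\to S_1\to0$ shows that the equivalent conditions of Theorem \ref{thm:sandwich} hold. It also gives $\Ext^1_R(S_1,S_2)\cong D$, with $\End_R(S_1)\cong E$ acting by right multiplication. Every right $E$-subspace of this group is a right ideal of $Y_e$, so $Y_e$ is not right artinian.
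\end{example}

\end{document}
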